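# Exact Beach Law for Chaos-Assisted Tunneling in an Annular Billiard with a Generic Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the semiclassical exponent of the quasi-doublet splittings near the beach of the annular billiard. The outer wall is given an arbitrarily small, rotationally symmetric random penetration depth, and no statistical model of the chaotic sea is assumed. For every inner radius $r$, every eccentricity $\delta>0$ with $r+\delta<1$ and almost every wall, we prove that at large wave number $k$
$$-\frac1k\ln\Big|\frac{\Delta f}{f}\Big|=\frac23\sqrt{\frac6\delta+\frac2{r+\delta}}\;s^{3/2}\,[1+O(s)]+o(1),$$
where $s$ is the distance of the doublet from the beach in phase space. The tunneling proceeds along a geometric ladder of beach states. Paths with a fixed number of steps are exponentially weaker.

PACS numbers: 05.45.Mt, 03.65.Sq, 03.65.Xp

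---

When a symmetry relates two regular regions of a mixed phase space, the states living on them form quasi-doublets whose splittings measure dynamical tunneling [1]. A chaotic sea between the regions can enlarge these splittings by orders of magnitude [2], and the annular billiard is the standard example [3]. Dembowski *et al.* [4] resolved its splittings in a superconducting cavity down to $\Delta f/f\approx10^{-6}$. They found them enhanced at the "beach", the border between the whispering gallery region and the sea; see also [5].

The quantitative theory is due to Doron and Frischat [6]. They expand the splitting in paths through angular momentum space, evaluate single steps with complex rays, and keep the paths that enter the sea directly or through one edge state. The sea is replaced by a random matrix, and an overall factor is fitted. Bäcker, Ketzmerick and Löck [7] obtain the one-step rate from a golden rule, and Ref. [8] reviews the field. None of these works proves a value for the exponent. The difficulty is the lower bound, because tunneling amplitudes can cancel. For magnetic double wells, where they do cancel, lower bounds have been proved for generic parameters [9].

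Our purpose is to turn the beach signature of Ref. [4] into an exact law, with matching upper and lower bounds and with no resolution limit. We use the scattering matrix, the path picture and the complex saddle points of Ref. [6], but we control paths of every length and keep the true sea. Accidental cancellations are removed by a slight imperfection of the outer wall.

The billiard lies between the unit circle and a circle of radius $r$ displaced by $\delta>0$, with $a=r+\delta<1$. A ray with angular momentum $|S|>a$ never meets the inner circle. The rays that do meet it can be labeled by two angles $u$ and $0<\vartheta<\pi$, and the reflection changes $S$ into $S'$ according to
$$S=r\cos\vartheta+\delta\cos(u+\vartheta),\qquad S'=S+2\delta\sin u\sin\vartheta .\tag{1}$$
Taking $u>0$ small shows that, for every $|S|<a$, an open set of rays gains angular momentum. This is the only property of the sea that we need.

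The wave function $\Psi=\sum_m\Psi_m(\varrho)e^{{\rm i}m\theta}$ solves the Helmholtz equation and vanishes on the inner circle. On the outer wall we impose
$$\Psi_m(1)+x_{|m|}\Psi_m'(1)=0,\qquad 0\le x_m\le (k_*+m)^{-N}.\tag{2}$$
The penetration depths $x_m$ are independent and uniformly distributed, while $N\ge2$ and $k_*\ge1$ are arbitrary. This is a fixed self-adjoint problem. The wall is rotationally symmetric, so by itself it splits no doublet. For $k_*\approx k$ its reflection phases differ from those of an ideal conductor by $O(k^{1-N})$.

Without the inner circle, the doublets of angular momentum $\pm n$ lie at the roots $k_0$ of $J_n(k)+x_nkJ_n'(k)=0$. Their distance from the beach is $s=n/k_0-a$. Define
$$A_\rho(s)=\int_0^s{\rm arccosh}\Big(1+\frac\sigma\rho\Big)d\sigma=A^0_\rho(s)[1+O(s)],\qquad A^0_\rho(s)=\frac13\sqrt{\frac8\rho}\,s^{3/2},$$
and
$$W=A^0_{\rho_e},\qquad \frac1{\rho_e}=\frac3{4\delta}+\frac1{4a}.$$
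For complex arguments we take principal branches. For negative real arguments we take the real part, which is zero.

**Theorem.** *There are $C,s_0>0$, depending only on $r$ and $\delta$, such that the following holds for almost every wall, uniformly as $k\to\infty$ with $s>0$ bounded away from zero. Exponentially close to each $k_0$ there is exactly one even eigenvalue $k_+$ and one odd eigenvalue $k_-$. The exponent $\mathcal E=-k^{-1}\ln|(k_+-k_-)/k|$ satisfies*
$$2A_a(s)-o(1)\le\mathcal E\le 2A_\delta(s)+o(1),\tag{3}$$
*and for $s\le s_0$*
$$\Big|\mathcal E-\frac23\sqrt{\frac6\delta+\frac2a}\;s^{3/2}\Big|=|\mathcal E-2W(s)|\le Cs^{5/2}+o(1).\tag{4}$$

The proof has two parts. The first finds the best sequence of tunneling steps, and the second shows that the cavity realizes it. We write $f\lesssim g$ if $|f|\le k^C|g|$ for large $k$. The positive constants $C$ and $c$ may change from line to line.

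The first part concerns the inner circle alone and involves no randomness. Put $H_\nu=H_\nu^{(1)}$ and $t(\nu)=-J_\nu(kr)/H_\nu(kr)$. The scattering matrix is [6]
$$U=1+2T,\qquad T_{mm'}=\sum_l J_{m-l}(k\delta)J_{m'-l}(k\delta)\,t(l).\tag{5}$$
It is unitary and symmetric, with orthonormal eigenvectors $(J_{m-l}(k\delta))_m$ and eigenvalues $U_l=1+2t(l)$.

We use the uniform Airy approximations of the Bessel functions [10] in the following form. For $\nu=k(\rho+z)$ with small complex $z$,
$$J_\nu(k\rho)\lesssim e^{-kA_\rho(z)},\qquad t(\nu)\lesssim e^{-2kA_r(z)}.\tag{6}$$
The second bound refers to $\rho=r$ and $-\pi\le\arg z\le\pi/6$, where $t$ has no poles. For ${\rm Im}\,z\neq0$ in the first case, and ${\rm Im}\,z<0$ in the second, these are locally uniform asymptotic equalities up to a power of $k$ and a nonvanishing analytic amplitude. For real orders the bounds hold without restriction on $z$. If $z\ge0$, both $J_\nu(k\rho)$ and $1/H_\nu(k\rho)$ equal $e^{-kA_\rho(z)}$ up to powers of $k$ and $\nu$.

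Two simple estimates follow. For $\alpha\ge0$ we have $\sum_pJ_p(x)^2e^{2p\alpha}=I_0(2x\sinh\alpha)\le e^{2x\sinh\alpha}$, as well as $|t(l)|\le1$ and $t(l)\lesssim e^{2kr\sinh\alpha-2|l|\alpha}$. Apply the Cauchy–Schwarz inequality to (5) and optimize $\alpha$. With $s_m=|m|/k-a$ this gives
$$T_{mm'}\lesssim e^{-kA_a(s_m)-kA_a(s_{m'})},\tag{7}$$
$$|T_{m,-m'}|\le e^{-2kA_\delta(r+(s_m+s_{m'})/2)}\qquad(m,m'\ge ka).\tag{8}$$
The sharp estimate involves the numbers
$$q=\sqrt{a/\delta},\qquad \xi=\Big(\frac{q-1}{q+1}\Big)^2 .$$

**(A)** *Let $m=k(a+s)$ and $m'=k(a+s')$, with $s>0$ small and bounded away from zero and $s'$ arbitrary. Then*
$$T_{m'm}\lesssim e^{-k[W(s)-W(s')-Cs^{5/2}]}.\tag{9}$$
*If $|s'-\xi s|\ge\epsilon s$, the bracket may be increased by $c_\epsilon s^{3/2}$. Conversely, for one of two consecutive integers $m'$ next to $k(a+\xi s)$,*
$$T_{m'm}\gtrsim e^{-k[W(s)-W(\xi s)+Cs^{5/2}]}.\tag{10}$$

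To prove this, insert Bessel's integral over $\phi\in[-\pi,\pi]$ for $J_{m'-l}$ in (5), and write $l=\nu=k(r+\lambda)$. Let $L$ be a large constant. By (6), the terms with $\lambda\le0$ or $\lambda\ge Ls$ contribute $\lesssim e^{-kA_\delta(s)}$, and so does the integral over $-Ls<\lambda<0$.

The remaining sum differs from its integral by the Abel–Plana terms with kernels $(e^{\mp2\pi{\rm i}\nu}-1)^{-1}$. We take these between half-integer end points, out along $\arg\lambda=\pm\pi/6$ and back along ${\rm Re}\,\lambda=Ls$. There the kernel times $e^{{\rm i}\nu\phi}$ decays like $e^{-\pi k|{\rm Im}\lambda|}$, which for small $s$ outweighs the growth of $J_{m-\nu}$. These terms are therefore also $\lesssim e^{-kA_\delta(s)}$. Since $\rho_e>\delta$, all these errors are negligible, and $T_{m'm}$ may be replaced by
$$\frac k{2\pi}\int_{-\pi}^{\pi}d\phi\int_{-Ls}^{Ls}d\lambda\;t(\nu)J_{m-\nu}(k\delta)\,e^{{\rm i}k[\delta\sin\phi-(\delta+s'-\lambda)\phi]}.\tag{11}$$

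Set $\alpha=W'(s)=\sqrt{2s/\rho_e}$ and
$$r_j=\frac r{j^2},\qquad q_j=\sqrt{1+\frac{r_j}\delta},\qquad v_j=\alpha\,\frac{q_j-1}{q_j+1}.$$
Thus $q_1=q$ and $v_1=W'(\xi s)$. We let the $\phi$ contour pass through ${\rm i}v_1$ and cut it there.

On the left half we shall shift $\lambda$ downwards, where $t$ is analytic. On the right half we must shift it upwards, where $t$ has poles. To avoid them we use $\tau(\nu)=\overline{t(\bar\nu)}$. On the real axis, unitarity gives $t=-\tau-2\tau t$, and hence
$$t=\sum_{j=1}^{j_0-1}(-1)^j2^{j-1}\tau^j+(-2\tau)^{j_0-1}t .\tag{12}$$
We choose $j_0$ with $4j_0^2>3q^2+1$.

On all contours below, $\lambda=O(s)$, and $\phi$ is either real or $O(\sqrt s)$. By (6), the integrand of order $j$ is then $\lesssim e^{-k({\rm Re}E_j-Cs^{5/2})}$, where
$$E_j=A^0_\delta(s-\lambda)+2A^0_{r_j}(\lambda)+{\rm i}(s'-\lambda)\phi+{\rm i}\delta\phi^3/6 .$$
For any $\beta>0$ and $\sqrt{2z/\rho}=p+{\rm i}y$ one has the identity
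$${\rm Re}A^0_\rho(z)=\beta\,{\rm Re}\,z-\frac{\rho\beta^3}6-\frac{({\rm Im}\,z)^2}{2\rho\beta}+\rho(p-\beta)^2\Big(\frac{2p+\beta}6+\frac{y^2}{2\beta}\Big),\tag{13}$$
whose last term is nonnegative.

Write $\phi=u+{\rm i}v$ with $0\le v\le v_1$, and $\mu={\rm Im}\,\lambda$. Apply (13) to the first term of $E_j$ with $\alpha$ in place of $\beta$, and to the second term with $\beta=(\alpha-v)/2$. The terms linear in ${\rm Re}\,\lambda$ cancel. Put $\kappa=(\alpha+v)/(\alpha-v)$ and use $\rho_e-\delta=r/(3q^2+1)$. The result is
$${\rm Re}E_j=W(s)-W(s')+R_1+R_2+R_3+R_4,\tag{14}$$
with
$$R_1=W(s')-vs'+\frac{\rho_ev^3}6,\qquad R_2=\frac{r\beta^3}3\Big(\frac{3\kappa^2+1}{3q^2+1}-\frac1{j^2}\Big),$$
$$R_3=\mu u-\frac{\mu^2}{2\gamma}-\frac{\delta vu^2}2,\qquad \frac1\gamma=\frac1{\delta\alpha}+\frac2{r_j\beta}.$$
Here $R_4\ge0$ collects the last terms of (13). Also $R_1\ge0$, and for $v>0$ it vanishes only if $v=W'(s')$.

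For $j<j_0$ we take the contour
$${\rm i}v_1\to{\rm i}v_j\to u_1+{\rm i}v_j\to u_1\to\pi,$$
with $u_1=L_1\sqrt s$ and $L_1$ a large constant. At each of its points we shift $\lambda$ to the height $\mu=\gamma\min(u,u_1)$.

On the first two segments $R_3=0$, because $\gamma=\delta v$ at $v=v_j$. There $\kappa\ge q_j$, and
$$j^2(3q_j^2+1)=3q^2+1+4(j^2-1).$$
Hence $R_2\ge0$, with equality only for $j=1$.

On the third segment $\gamma-\delta v\ge\delta(v_j-v)$, so that $R_3\ge\delta(v_j-v)u_1^2/2$. Meanwhile $R_2$ falls by at most $Cs(v_j-v)$, so for large $L_1$ the sum $R_2+R_3$ increases. It increases further along the real axis.

The shift of $\lambda$ also produces vertical sides at ${\rm Re}\,\lambda=\pm Ls$. On these $R_4\ge c(Ls)^{3/2}$, which dominates if $L\gg L_1^2$.

For the remainder in (12) we use the contour ${\rm i}v_1\to0\to\pi$ with $\mu=0$. Then $R_3=0$, and $R_2>0$ by the choice of $j_0$. The left half of (11) is treated on the mirror image of the contour for $j=1$.

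This proves (9). The sum of the $R$'s is at least $cs^{3/2}$ unless $j=1$, $v$ is near $v_1$ and $s'$ is near $\xi s$. This proves the second claim of (A).

For (10) take $s'=\xi s$. Only $j=1$ and $v=v_1$ remain, and there the excess in (14) is $R_4$. Its two terms vanish to exactly second order on the parabolas
$${\rm Re}\sqrt{2(s-\lambda)/\delta}=\alpha,\qquad {\rm Re}\sqrt{2\lambda/r}=\beta .$$
These cross transversally, at the two points
$$\phi_\pm=\pm\omega\alpha+{\rm i}v_1,\qquad \lambda_\pm=\frac{r\beta^2}2(1\pm{\rm i}\omega)^2,\qquad \omega^2=\frac{q^2-1}{3q^2+1}.$$
Indeed, $r\beta^2=\delta\alpha v_1$, $\rho_e=\delta(1+\omega^2)$ and $\omega^2=\alpha v_1/(\alpha^2+\alpha v_1+v_1^2)$. From these relations one checks that
$$\sqrt{2(s-\lambda_\pm)/\delta}=\alpha\mp{\rm i}\omega v_1,\qquad \lambda_\pm=\xi s+\delta\phi_\pm^2/2 .$$
It follows that both derivatives of $E_1$ vanish at these points.

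The integration surface thus passes through two saddle points, and they are nondegenerate minima of ${\rm Re}E_1$. In the scaled variables $\phi/\sqrt s$ and $\lambda/s$, the exact phase is an analytic $O(s)$ perturbation of $E_1$ near them. The saddles therefore persist, and the saddle point method gives two contributions of the size stated in (10). Replacing $m'$ by $m'+1$ multiplies them by two distinct factors, close to $e^{-{\rm i}\phi_\pm}$. They cannot cancel for both integers, and (A) is proved.

We turn to the closed cavity. Near the wall,
$$\Psi_m=H_m\psi_mJ_m(k\varrho)+(TH\psi)_mH_m(k\varrho),$$
where $H_m=H_m(k)$, $J_m=J_m(k)$ and $H={\rm diag}(H_m)$. With $h_m=kH_m'/H_m$, condition (2) becomes $M\psi=0$, where
$$M={\rm diag}(d_m)+V,\qquad V=\frac{{\rm i}\pi}2HTH,\qquad d_m=\frac{{\rm i}\pi}2J_mH_m+\frac{x_{|m|}}{1+x_{|m|}h_m}.\tag{15}$$
By (7), both $V_{mm'}$ and $\partial_kV_{mm'}$ are bounded, up to powers of $k,m,m'$, by $b_mb_{m'}$, where
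$$b_m=e^{-kA_a(s_m)+kA_1(|m|/k-1)}.$$
This factor decreases with $|m|$, exponentially at infinity.

Fix $n\geq k_*$ and let $n\le k\le n/a$. For $|m|>Kn$ with $K$ large, $d_m$ is comparable to $1/|m|$, so these channels can be eliminated by a Schur complement. We choose $K$ so that the resulting errors are $\lesssim e^{-\Lambda k}$ with $\Lambda>2A_\delta(1)$. The correction to $V$ does not involve the depths of the remaining channels.

From now on $M$ is a finite symmetric matrix. Let $G=M^{-1}$, and let $M^\pm$ and $G^\pm$ be the even and odd blocks. Only the even block contains the channel $m=0$, and $G^+_{nn}-G^-_{nn}=2G_{n,-n}$. The inverses exist almost surely, since $\det M^\pm$ is affine in each $d_m$ and contains their product.

**(B)** *For fixed $k$, with probability at least $1-n^{-N-4}$ and for all indices,*
$$G^\pm_{im}G^\pm_{mj}\lesssim G^\pm_{ij},\qquad (G^+_{n0})^2\lesssim G_{n,-n},\qquad 1\lesssim d_m .\tag{16}$$

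We use the rank-one technique of random Schrödinger operators [11]. The derivative $d_m'=\partial d_m/\partial x_m=(1+x_mh_m)^{-2}$ is bounded above and below by powers of $k$. For $m\le k$ this follows from ${\rm Im}\,h_m=2/(\pi|H_m|^2)$, and for $m>k$ from $x_mh_m=O(1/m)$.

A nonzero Möbius function $F(x)$ satisfies $|F'/F|\le|x-z_1|^{-1}+|x-z_2|^{-1}$. Hence $|F'|\le k^C|F|$ outside a set of length $4k^{-C}$. Apply this to $G^\pm_{ij}$ and $d_m$ as functions of $x_m$, using
$$\partial G^\pm_{ij}/\partial x_m=-d_m'G^\pm_{im}G^\pm_{mj},$$
and to $G^+_{nn}-G^-_{nn}$ as a function of $x_0$. A union bound with $C$ large gives (16).

Putting $i=j=m$ and then $i=j$ in (16) shows that $G\lesssim1$. The identity $GM=1$ shows that each row has an entry $\gtrsim1$, whence $G^\pm_{ii}\gtrsim1$. Finally, $MG=1$ gives
$$G^\pm_{ij}\lesssim b_i\qquad(i\ne j).\tag{17}$$

**(C)** *Except with probability $O(n^{-3})$, every $k_0$ as in the theorem has its doublet $k_\pm$, with $k_\pm-k_0\lesssim b_n^2$. Moreover, $|k_+-k_-|$ equals $|G_{n,-n}|$ up to powers of $k$. Here $G$ is taken at $k=k_+$, with $x_n$ replaced by a value for which (16) holds.*

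Call $k$ good if (16) holds for a set of values of $x_n$ of positive measure. This property does not depend on $x_n$. The $O(n)$ roots $k_0$ depend on $x_n$ alone, so all of them are good except with probability $O(n^{-N-3})$.

Write
$$1/G^\pm_{nn}=d_n+\sigma^\pm,\qquad \sigma^\pm=V^\pm_{nn}-\sum_{i,j\ne n}V^\pm_{ni}\hat G^\pm_{ij}V^\pm_{jn},$$
where $\hat G^\pm$ is the inverse of $M^\pm$ with channel $n$ deleted. At a good $k_0$ we have $\hat G^\pm_{ij}=G^\pm_{ij}-G^\pm_{in}G^\pm_{nj}/G^\pm_{nn}\lesssim1$. This bound persists for $|k-k_0|\le k^{-C}$, because $\partial_kM\lesssim1$.

In this interval $\sigma^\pm$ and $\partial_k\sigma^\pm$ are $\lesssim b_n^2$, and the eigenvalues are the solutions of $d_n+\sigma^\pm=0$. Equivalently,
$$x_n=X^\pm(k)=-\frac{g+\sigma^\pm}{1+h_n(g+\sigma^\pm)},\qquad g=\frac{{\rm i}\pi}2J_nH_n .$$
The function $X^\pm$ is real by Green's identity. For $\sigma^\pm=0$ it equals $X=-J_n/(kJ_n')$, whose slope is $-[1+(k^2-n^2)X^2]/k\simeq-1/k$.

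There is therefore exactly one solution of each parity, and $|k_+-k_-|\simeq k|X^+-X^-|$ at $k_+$. Up to powers of $k$, this equals
$$|\sigma^+-\sigma^-|=\Big|\frac{2G_{n,-n}}{G^+_{nn}G^-_{nn}}\Big| .$$

It remains to see that $k_+$ is good. Fix all depths except $x_n$. The values of $x_n$ for which $k_0$ is good and $k_+$ is not lie in the image under $X^+$ of the bad wave numbers with $|\partial_kX^+|\le1$. By (B), this image has expected length $O(n^{-N-3})$, and hence probability $O(n^{-3})$.

This proves (C), and with it the left inequality in (3). By the Borel–Cantelli lemma, it now suffices to estimate $G_{n,-n}$ deterministically from (16).

Fix a small $\eta>0$ and let $\mathcal C=\{|m|\le(a+\eta)k\}$ be the slightly enlarged sea. The next step is a weighted estimate of Combes–Thomas type [12].

**(D)** *Let $B$ be $M$ or $G^+$. Suppose that weights $p_i>0$ equal $1$ on $\mathcal C$ and satisfy $B_{ij}p_j\lesssim p_i$. Then for each $0<\epsilon<1$,*
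$$(B^{-1})_{ij}\,p_j^{1-\epsilon}\lesssim p_i^{1-\epsilon}.$$

The matrix $B_{ij}(p_j/p_i)^{1-\epsilon}$ agrees with $B$ on the diagonal and on $\mathcal C\times\mathcal C$. Its other entries are $\lesssim|B_{ij}|^\epsilon$, and these are exponentially small by the bound on $V$ or by (17). Since $B^{-1}\lesssim1$, a Neumann series proves (D).

The central fact is that crossing the sea costs nothing on the exponential scale.

**(E)** *For small $\eta$ and large $k$, all $i,j\in\mathcal C$ satisfy $|G^+_{ij}|\ge e^{-C\eta k}$, with $C$ independent of $\eta$.*

We first link every channel of the interior $\mathcal I=\{0\le m<(a-\eta)k\}$ to the beach. Let $U^+$ be the even block of $U$. The numbers $P_{mm'}=|U^+_{mm'}|^2$ define a symmetric Markov chain. We claim that for some $c=c(\eta)>0$
$$\sum_{m'\ge m+ck}P_{mm'}\ge c\qquad(m\in\mathcal I).\tag{18}$$

Represent vectors by their Fourier series in $\phi$. Then $U$ is the multiplier $U_l$ conjugated by $e^{{\rm i}k\delta\sin\phi}$. For $l=kr\cos\vartheta$, Debye's formula gives $U_{l+1}/U_l\to e^{2{\rm i}\vartheta}$. Hence, on the rays that hit the inner circle, $U$ transports semiclassical measures [13] by the map (1), with $\phi=u+\vartheta$.

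The even basis states are proportional to $\cos m(\phi-\pi/2)$. If $m/k\to S$, each of their limit measures gives positive mass to every arc of the torus $S$. By the remark after (1), a positive mass is moved to $S'>S$. Compactness gives (18).

By (18), the chain leaves $\mathcal I$ within $\ell=\lceil1/c\rceil$ steps with probability at least $c^\ell$. The counting measure is stationary. Therefore the flux out of any set $\mathcal A\subset\mathcal I$ obeys
$$\Phi(\mathcal A)=\sum_{m\in\mathcal A,\;m'\notin\mathcal A}P_{mm'}\ge\frac{c^\ell}\ell\,|\mathcal A| .\tag{19}$$

Let $\Pi$ project onto $\mathcal A$. Up to exponentially small terms,
$$[\Pi,U^+]=-\frac4{{\rm i}\pi}H^{-1}M^+[\Pi,G^+]M^+H^{-1}.\tag{20}$$
Let $\mathcal A'$ be the set of channels outside $\mathcal A$ that are joined to $\mathcal A$ by an entry $|G^+_{ij}|\ge k^{-C}$, with $C$ large. By (20), $[\Pi,U^+]$ lies within Hilbert–Schmidt distance $o(1)$ of a matrix of rank $2|\mathcal A'|$. Its operator norm is at most $1$, and its squared Hilbert–Schmidt norm is $2\Phi(\mathcal A)$. Consequently $|\mathcal A'|\ge\Phi(\mathcal A)-o(1)$.

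Start from $\mathcal A=\{i\}$ with $i\in\mathcal I$, and add $\mathcal A'$ repeatedly. By (19) the set grows geometrically, so it leaves $\mathcal I$ after $O(\ln k)$ steps. By (17) it stays inside $\mathcal C$. The first inequality of (16) then yields a channel $m$ with $|m/k-a|\le\eta$ and $|G^+_{im}|\ge e^{-O(\ln^2k)}$.

Next let $i$ itself satisfy $|i/k-a|\le\eta$. Denote by $\pi_l$ the squared $i$-th component of the normalized even eigenvector belonging to $U_l$. Then
$$\Phi(\{i\})=\sum_{l<l'}\pi_l\pi_{l'}|U_l-U_{l'}|^2 .$$
Two consecutive values of $l$ near $k(r-2\eta)$ already contribute at least $e^{-C\eta^{3/2}k}$. By (20), some $m\ne i$ therefore has $|G^+_{im}|\ge e^{-C\eta^{3/2}k}$. By (17), this $m$ satisfies $m\le(a+\zeta)k$, where $\zeta$ is a large constant multiple of $\eta$.

Put $\mathcal F=\{|m-ka|\le\zeta k\}$, and let $\psi$ be the $i$-th column of $G^+$. Suppose that $|\psi_m|\ge e^{-C\eta^{3/2}k}$ for one $m\in\mathcal F\setminus\{i\}$. We show that then $|\psi_m|\ge e^{-6\zeta k}$ on more than half of $\mathcal F$.

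Regard $\psi$ as an even vector, and let $y$ be $H\psi$ restricted to $|m|\le k$. On $\mathcal F\setminus\{i\}$,
$$\frac{{\rm i}\pi}2H_m(Ty)_m=-d_m\psi_m+O(e^{-ck}),$$
with $c$ independent of $\eta$. So $\psi_m$ and $(Ty)_m$ have the same size there, up to powers of $k$ and this error. By (5),
$$(Ty)_m=\frac1{2\pi}\oint d\phi\;e^{{\rm i}(k\delta\sin\phi-m\phi)}\sum_lt(l)\,y'_l\,e^{{\rm i}l\phi},\qquad\|y'\|=\|y\|\lesssim1 .$$
For $m=ka+z$ and $\phi=u-{\rm i}v$ with $v\ge0$, the integrand is $\lesssim|e^{-{\rm i}z\phi}|\,e^{k\Theta}$, where
$$\Theta=\delta\cos u\sinh v+2r\sinh\frac v2-av=-\delta v(1-\cos u)+O(v^3).$$

Keep the contour real for $|u|\le1/100$, and elsewhere lower it to a small fixed depth $v_0$. The lowered horizontal part is $O(e^{-ck})$ on $\mathcal F$. The rest, including the two vertical pieces, is an entire function of $z$ with $F(z)\lesssim e^{|z|/50}$.

If the assertion failed, there would be $Z=\lfloor\zeta k\rfloor-2$ points of $\mathcal F$ at which $|F|\le e^{-5.5\zeta k}$. Interpolate $F$ at these points. Since they have integer spacings, the moduli of the Lagrange polynomials sum on $\mathcal F$ to at most
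$$\frac{(4\zeta k)^{Z-1}}{(Z-1)!}\le e^{4\zeta k}.$$
Hermite's formula on the circle $|z|=9\zeta k$ bounds the remainder by $e^{0.18\zeta k}4^{-Z}$, up to a power of $k$. Thus $|F|\le e^{-\zeta k}$ throughout $\mathcal F$. For small $\eta$ this contradicts the supposition.

By the two preceding steps, every column $i\in\mathcal C$ either meets the supposition or is joined, by an entry of size at least $e^{-C\eta^{3/2}k}$, to a column in $\mathcal I$ that does. By (16), every such column is at least $e^{-C\eta k}$ on more than half of $\mathcal F$. Any two columns then share such a channel, and (16) gives (E).

We can now bound the splitting from below. Put $p_i=1$ on $\mathcal C$, and otherwise
$$p_i=\max\Big(e^{-\Lambda k/2},\ \max_{j\in\mathcal C}|G^+_{ij}|\Big).$$
By (16) these weights satisfy the hypothesis of (D) with $B=G^+$, so that
$$M^+_{ij}\,p_j^{1-\epsilon}\lesssim p_i^{1-\epsilon}.\tag{21}$$
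Provided that $p_n>e^{-\Lambda k/2}$, (16) and (E) give
$$G_{n,-n}\gtrsim(G^+_{n0})^2\gtrsim p_n^2\,e^{-C\eta k}.\tag{22}$$

For $s\le s_0$, follow the ladder $s\to\xi s\to\xi^2s\to\cdots$ supplied by (10) until it enters $\mathcal C$. This takes a bounded number of steps. On each step $M^+_{mm'}=V_{mm'}+V_{m,-m'}$, and the second term is negligible by (8). The exponents in (10) telescope, and their errors form a geometric series. Hence (21) gives
$$p_n^{1-\epsilon}\gtrsim e^{-k[W(s)+Cs^{5/2}]}.$$
Inserting this in (22) and letting $\epsilon,\eta\to0$, we obtain $\mathcal E\le2W(s)+Cs^{5/2}+o(1)$.

For arbitrary $s$ we use instead the even vector
$$\psi_m=\frac{J_{m-l}(k\delta)+(-1)^lJ_{m+l}(k\delta)}{H_m},\qquad l=\lfloor kr\rfloor .$$
It satisfies $V\psi=\frac{{\rm i}\pi}2t(l)H^2\psi$, with $t(l)\gtrsim1$. The numbers $F_m=|H_m^2\psi_m|$ therefore obey
$$F_m\lesssim\max_j|V^+_{mj}|F_j+e^{-\Lambda k}.$$
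For $m\notin\mathcal C$, interpolation between (21) and $V^+_{mj}\lesssim b_m$ shows that $V^+_{mj}(p_j/p_m)^{1-2\epsilon}$ is exponentially small. The maximum of $F_m/p_m^{1-2\epsilon}$ is thus controlled by its values on $\mathcal C$, which are $\lesssim1$. It follows that
$$p_n^{1-2\epsilon}\gtrsim F_n\gtrsim e^{-kA_\delta(s)},$$
and (22) gives the right inequality in (3).

For the matching upper bound on the splitting, let $s\le s_0$ and set
$$w_m=\max\{0,\ \min(W(s_m),W(s))-W(\eta)\},\qquad p_m=e^{-k(1-Cs)\,{\rm sgn}(m)\,w_m}.$$
We check the hypothesis of (D) for $B=M$.

If $m$ and $m'$ lie outside $\mathcal C$ and have opposite signs, then $V_{mm'}\lesssim e^{-ck}$ with $c$ independent of $s$, by (8) or by the factors $b_m$. This suffices when $s_0$ is small.

In all other cases we may assume by symmetry that $m>0$ and $w_m>w_{m'}$. If $s_m$ exceeds a large constant multiple of $s$, then $b_m\le e^{-kW(s)}$, which again suffices. Otherwise we combine (9) with (7). Since $s_m^{5/2}\le CsA_a(s_m)$, a weighted geometric mean of the two bounds gives
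$$V_{mm'}\lesssim e^{-k(1-Cs)(w_m-w_{m'})}.$$

Statement (D) now yields $G_{n,-n}\lesssim(p_n/p_{-n})^{1-\epsilon}$. Letting $\epsilon,\eta\to0$ gives $\mathcal E\ge2W(s)-Cs^{5/2}-o(1)$. This completes the proof of the theorem.

The result identifies the mechanism as well as the size of the tunneling. By (8), the direct amplitude $T_{n,-n}$ has an exponent of at least $2A_\delta(r+s)$, which remains positive at the beach. By (3), every doublet is split exponentially more strongly than this, and the true exponent vanishes at the beach.

Statement (A) also shows that no fixed number of steps is enough. A path that reaches $|m|\le ka$ in at most $\ell$ steps must contain a first step with $|s'-\xi s_m|\ge\xi s_m/2$, and this step starts from $s_m\ge(\xi/2)^\ell s$. For small $s$ it costs an additional $c_\ell s^{3/2}$ in the exponent, which by (7)–(9) the other steps cannot recover. The direct and one-edge-state paths of Ref. [6] are of this kind. They describe the numerical data at $k=100$ well, but at fixed small $s$ they become exponentially too weak as $k\to\infty$. The dominant route is the full ladder $s,\xi s,\xi^2s,\dots$, which accumulates at the beach.

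For the three cavities of Ref. [4], which have $a=0.75$, the constants are:

| $\delta$ | coefficient of $s^{3/2}$ in (4) | ladder ratio $\xi$ |
|---|---|---|
| 0.10 | 5.28 | 0.216 |
| 0.15 | 4.35 | 0.146 |
| 0.20 | 3.81 | 0.102 |

Three limitations should be noted. First, the theorem holds for almost every wall of the form (2), however close to an ideal conductor, but it does not cover the ideal wall $x_m=0$ itself. There (A) remains true, while accidental cancellations are not excluded. Second, transport barriers inside the sea affect only subexponential factors in this setting, so the law does not measure the degree of chaos. Third, the measured doublets have $k$ below about 37, where such factors matter. We therefore make no prediction for the shape of the local maximum seen in Ref. [4].

In summary, we have proved a closed-form law for chaos-assisted tunneling near the beach of the annular billiard. It holds for every geometry and for all sufficiently high doublets of a generic cavity. The splitting exponent grows as the $3/2$ power of the distance from the beach, and its coefficient is set by an infinite ladder of beach states.

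---

[1] M. J. Davis and E. J. Heller, J. Chem. Phys. **75**, 246 (1981).

[2] O. Bohigas, S. Tomsovic, and D. Ullmo, Phys. Rep. **223**, 43 (1993); S. Tomsovic and D. Ullmo, Phys. Rev. E **50**, 145 (1994).

[3] O. Bohigas, D. Boosé, R. Egydio de Carvalho, and V. Marvulle, Nucl. Phys. A **560**, 197 (1993).

[4] C. Dembowski, H.-D. Gräf, A. Heine, R. Hofferbert, H. Rehfeld, and A. Richter, Phys. Rev. Lett. **84**, 867 (2000).

[5] R. Hofferbert *et al.*, Phys. Rev. E **71**, 046201 (2005).

[6] E. Doron and S. D. Frischat, Phys. Rev. Lett. **75**, 3661 (1995); S. D. Frischat and E. Doron, Phys. Rev. E **57**, 1421 (1998).

[7] A. Bäcker, R. Ketzmerick, and S. Löck, Phys. Rev. E **82**, 056208 (2010).

[8] A. Shudo, *Chaos and Quantum Tunneling*, arXiv:2604.12926.

[9] C. L. Fefferman, J. Shapiro, and M. I. Weinstein, arXiv:2509.02857 and arXiv:2511.13470.

[10] F. W. J. Olver, Phil. Trans. R. Soc. Lond. A **247**, 328 (1954); C. Chester, B. Friedman, and F. Ursell, Proc. Camb. Phil. Soc. **53**, 599 (1957).

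[11] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986); M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[13] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, Providence, 2012), Chap. 5.
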